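# Springer representations and genericity of unramified genuine representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a tame Brylinski–Deligne cover of a split reductive $p$-adic group, we determine which irreducible unramified genuine representations are generic. The answer depends only on a nilpotent orbit of the dual group, and it holds for every Satake parameter. The proof expresses the Whittaker dimension through the pairing of a Springer representation with a permutation representation. As an application, we decide Ginzburg's conjecture on non-generic unramified representations for every simple type and every degree. It is true in type $A$, and in each other type it fails for an explicit finite set of degrees.

## 1. Introduction

Let $\overline G$ be an $n$-fold Brylinski–Deligne cover of a split connected reductive group $G$ over a $p$-adic field $F$, with $p\nmid n$. An unramified genuine principal series $I(\chi)$ has exactly one unramified constituent $\pi_\chi^{un}$. Almost every local component of a genuine automorphic representation is of this form. Call a representation *generic* if it has a nonzero Whittaker functional for some non-degenerate character. We answer the following question.

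- For which $\chi$ is $\pi_\chi^{un}$ generic?

### 1.1. Background and motivation

For linear groups the answer is due to Barbasch–Moy, J.-S. Li and Reeder [BM, Li, Re1]: the Satake parameter must not take the value $q$ on any root. For covers, Whittaker functionals are not unique, and several constituents of $I(\chi)$ may be generic.

The question has been studied for theta representations [KP, Ga1], for regular $\chi$ [Ga2, GGK], for unitary $\chi$ [Ga3, GGK], for covers of $\mathrm{GL}_r$ [Gi, GWZ], and for covers of high degree [Kar]. It is also the first case of the problem of computing wavefront sets. Gao–Liu–Lo–Shahidi [GLLS] conjectured an upper bound for these. Gao–Wang [GW], building on [KOW], treat that bound for Iwahori-spherical representations with positive real Satake parameter. In general they leave open when it is attained.

Our method comes from Gao's paper [Ga3]. For unitary $\chi$, he writes the Whittaker dimension of a constituent as a pairing of two representations of the R-group. One labels the constituent. He compares the other with the permutation representation on a finite set $\mathscr X_{Q,n}=Y/Y_{Q,n}$. For arbitrary $\chi$, we replace the R-group by the Weyl group attached to the compact part of the Satake parameter, and the label by the cohomology of a Springer fibre. The main work is to decide when the resulting pairing vanishes.

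### 1.2. Ginzburg's conjecture

Ginzburg proposed an answer in [Gi, Conjecture 1]. We use the formulation recorded in [Ga3, §5.3].

**Conjecture 1.1.** *If $\pi_\chi^{un}$ is not generic, then it embeds in a representation parabolically induced from a non-generic theta representation of a Levi subgroup.*

### 1.3. Main results

Let $\Phi$ be the root system of $G$ and $Q$ the quadratic form of the cover. Put $n_\alpha=n/\gcd(n,Q(\alpha^\vee))$. The dual group of $\overline G$ has root system $\Psi=\{n_\alpha\alpha^\vee\}$.

Let $e$ be a nilpotent element of its Lie algebra, and let $h$ be the semisimple element of an $\mathfrak{sl}_2$-triple through $e$, taken in the Cartan subalgebra. Then $\nu_e=h/2$ is a linear form on the real span of $\Psi$, which contains the coroots of $G$. We call $e$ **resonant** if
$$\langle\nu_e,\alpha^\vee\rangle\in\mathbf Z\setminus\{0\}\quad\text{for some }\alpha\in\Phi .$$
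If all $n_\alpha$ equal $m$, this says that $2m$ is an eigenvalue of $\operatorname{ad}h$.

The centralizer of the Satake parameter $s_\chi$ has an open orbit on the $q$-eigenspace of $\operatorname{Ad}s_\chi$. Let $e_\chi$ be a point of that orbit.

**Theorem 1.2.** *The representation $\pi_\chi^{un}$ is generic if and only if $e_\chi$ is not resonant.*

For $n=1$ only $e=0$ is non-resonant, and we recover the linear theorem. For real parameters, the necessity overlaps with the upper bound of [GW], which we do not use.

**Theorem 1.3.** *Suppose that $\Phi$ is irreducible, and put $m=n_\alpha$ for a long root $\alpha$. Conjecture 1.1 fails for some $\chi$ exactly in the following cases.*

| $\Phi$ | $m$ |
|---|---|
| $A_r$ | none |
| $B_r$, $r\ge2$ | $m$ even and $m\le 2r-2$ |
| $C_r$, $r\ge2$ | $m$ odd and $3\le m\le 2r-3$; or $m\equiv2 \pmod 4$ and $m\le 2r-2$ |
| $D_r$, $r\ge4$ | $m$ even and $m\le r-2$ |
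| $G_2$ | 2, 3 |
| $F_4$ | 2, 3, 4, 7, 8, 10 |
| $E_6$ | 2, 3, 8 |
| $E_7$ | 2, 3, 4, 7, 8, 12, 13 |
| $E_8$ | 2–5, 7–9, 12–14, 18–23 |

Here $m=n$ when $Q$ takes the value $1$ on short coroots.

Section 2 fixes notation and reduces to groups with connected centre. In §3 we prove the pairing formula for the Whittaker dimension (Theorem 3.2). In §4 we show that the pairing vanishes for resonant $e$, and in §5 we prove the converse. Theorem 1.3 is proved in §6. In §7 we check two of the counterexamples directly.

## 2. Covering group

### 2.1. Principal series

We use the setting of [Ga3, §§2–3]. Thus $F\supset\mu_n$ has ring of integers $O$, uniformizer $\varpi$ and residue field $\kappa$ of order $q$. The invariant $\eta_n$ of the cover is trivial, and we fix a splitting over $K=G(O)$. Let $B=TU$ be a Borel subgroup, $Y$ the cocharacter lattice, $Y^{sc}$ the coroot lattice and $W$ the Weyl group. Put
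$$Y_{Q,n}=\{y\in Y:B_Q(y,Y)\subset n\mathbf Z\},\qquad \mathscr X_{Q,n}=Y/Y_{Q,n}.$$
Weyl invariance of $Q$ means that $B_Q(y,\alpha^\vee)=\langle y,\alpha\rangle Q(\alpha^\vee)$.

An unramified genuine character $\chi$ of $Z(\overline T)$ determines an irreducible representation $i(\chi)$ of $\overline T$, of dimension $|\mathscr X_{Q,n}|$. Its normalized induction is $I(\chi)$. The Jacquet integral identifies the twisted Jacquet module $I(\chi)_{U,\psi}$ with $i(\chi)$ [Ga3, §5.1].

Write $\chi_\alpha=\chi(\overline h_\alpha(\varpi^{n_\alpha}))$. An unramified theta representation is a representation $\pi^{un}_\chi$ with $\chi_\alpha=q^{-1}$ for all simple $\alpha$.

### 2.2. The dual root system

Throughout, $\alpha\in\Phi$ and $\beta\in\Psi$ are related by $\beta=n_\alpha\alpha^\vee$ and $\beta^\vee=\alpha/n_\alpha$. In $V=Y^{sc}\otimes\mathbf R$ we have lattices
$$\Lambda_0\subset\Lambda\subset P.$$
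Here $\Lambda_0$ and $\Lambda$ are the root and weight lattices of $\Psi$, and $P$ is the coweight lattice of $\Phi$.

Let $\mathsf G$ be the simply connected complex group with root system $\Psi$. It has maximal torus $\mathsf T=\operatorname{Hom}(\Lambda,\mathbf C^\times)$ and Lie algebra $\mathfrak g$. We take $s_\chi\in\mathsf T$ with $\beta(s_\chi)=\chi_\alpha$. It is determined up to the centre, and every element of $\mathsf T$ arises in this way.

For $x\in V$ put
$$\Psi_x=\{\beta\in\Psi:\langle x,\beta^\vee\rangle\in\mathbf Z\}.$$
The stabilizer $\widetilde W_x$ of $x$ in the affine Weyl group $W^a=\Lambda_0\rtimes W$ projects isomorphically onto the Weyl group $W_x$ of $\Psi_x$. Let $A$ be the fundamental alcove of $W^a$, given by $0<\alpha<n_\alpha$ for all $\alpha>0$.

On an irreducible component, let $Q_0$ be the invariant quadratic form equal to $1$ on short coroots. Let $\ell\in\{1,2,3\}$ be its value on long coroots, and let $m=n_\alpha$ for $\alpha$ long. There are two cases.

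- **Case I:** $\gcd(m,\ell)=1$. Then all $n_\alpha$ equal $m$, and $\Psi\cong\Phi^\vee$.
- **Case II:** $\ell>1$ divides $m$. Then $n_\alpha=m/Q_0(\alpha^\vee)$, and $\alpha\mapsto\beta$ is an isomorphism $\Phi\cong\Psi$.

Define a $W$-equivariant linear map $\iota:V^*\to V$, on each component, by
$$\langle\iota\mu,\alpha\rangle=\operatorname{lcm}(m,\ell)\,\langle\mu,\alpha^\vee\rangle/Q_0(\alpha^\vee).$$
Then $\langle\iota\mu,\beta^\vee\rangle=u_\alpha\langle\mu,\alpha^\vee\rangle$, where $u_\alpha$ is an integer prime to $n_\alpha$. Hence, **if $\langle\mu,\beta\rangle\in\mathbf Z$**, then
$$\langle\iota\mu,\alpha\rangle\in\mathbf Z,\qquad\text{and}\qquad \beta\in\Psi_{\iota\mu}\iff\langle\mu,\alpha^\vee\rangle\in\mathbf Z. \tag{2.1}$$

Suppose $\Psi$ is irreducible. Let $a(e)$ be the largest integer value of $\nu_e$ on $\Psi$. For $e$ even, let $a'(e)$ be its largest value on the short roots. Then
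$$e\text{ is resonant}\iff\begin{cases}m\le a(e)&\text{in Case I},\\ m/\ell\le a'(e)&\text{in Case II, for } e\text{ even}.\end{cases}\tag{2.2}$$
Indeed, the roots and the short roots are each the nonzero weights of a representation, so the values of $\nu_e$ on them come in $\mathfrak{sl}_2$-strings. In Case II a long root is a sum of two short roots. So a long root with value at least $m$ gives a short root with value at least $m/\ell$.

### 2.3. Hecke algebras

Let $I\subset K$ be the Iwahori subgroup and $\mathcal H$ the genuine Iwahori–Hecke algebra. We use its known structure [Sa, Mc, GGK].

The algebra $\mathcal H$ has a basis $T_w$ indexed by $\widetilde W=Y_{Q,n}\rtimes W$, with $T_w$ supported over $IwI$. The $T_w$ with $w\in W^a$ span the Hecke algebra $\mathcal H^a$ of $W^a$ with parameter $q$. If $\Omega\subset\widetilde W$ is the stabilizer of $A$, then $\mathcal H=\bigoplus_{\omega\in\Omega}\mathcal H^aT_\omega$, and $T_\omega$ acts on $\mathcal H^a$ by a diagram automorphism. There is a Bernstein presentation with lattice $Y_{Q,n}$. The centre of $\mathcal H^a$ acts on $I(\chi)^I$ through $s_\chi$. (Other conventions give $s_\chi^{-1}$, which has the same nilpotent orbit.)

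For $x\in\overline A$, let $\mathcal H_x\subset\mathcal H^a$ be the subalgebra of $\widetilde W_x$. We write $\varepsilon$ for the sign character of any Coxeter group or Hecke algebra. For a finite-dimensional $\mathcal H^a$-module $M$ put
$$d(M)=\sum_{x\in P\cap\overline A}\dim\operatorname{Hom}_{\mathcal H_x}(\varepsilon,M).$$

Let $\mathcal H^e\supset\mathcal H^a$ be the Hecke algebra of $\Lambda\rtimes W$. Take $s\in\mathsf T$, an element $e$ in the $q$-eigenspace of $\operatorname{Ad}s$, and an irreducible representation $\rho$ of $\pi_0Z(s,e)$. Let $M(s,e,\rho)$ be the Kazhdan–Lusztig standard module, **twisted by the involution that exchanges the trivial and sign characters**.

Let $t$ be the compact part of $s$. Its centralizer $\mathsf G_t$ is connected, with root system $\Psi_t$ and Weyl group $W_t$. Let $\mathcal B^t_e$ be the Springer fibre of $e$ in $\mathsf G_t$, with the Springer action normalized to be trivial on $H^0$. We need two facts.

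**(S1)** [KL] Every simple $\mathcal H^e$-module is the unique simple quotient $L(s,e,\rho)$ of some $M(s,e,\rho)$. The other composition factors are modules $L(s,e',\rho')$ with $e$ in the boundary of $Z(s)e'$. In particular $M=L$ if the orbit of $e$ is open.

**(S2)** [Kat; Re2, §5] For $x\in\overline A$, the restriction of $M(s,e,\rho)$ to $\mathcal H_x$ corresponds, under $q\to1$, to the restriction to $\widetilde W_x$ of
$$\operatorname{Ind}_{\Lambda\rtimes W_t}^{\Lambda\rtimes W}\big(t\otimes H^*(\mathcal B^t_e)^\rho\big).$$
Here the superscript denotes the multiplicity space of $\rho$.

Taking $x=0$ in (S2) shows that $M(s_\chi,e_\chi,1)$ is the spherical simple module with central character $s_\chi$.

Let $\pi$ be irreducible with $\pi^I\ne0$. We say that $\pi$ is *associated* with a simple $\mathcal H^e$-module $L$ if $\pi^I$ and $L$ have an $\mathcal H^a$-constituent in common. Thus $\pi_\chi^{un}$ is associated with $L(s_\chi,e_\chi,1)$. By Clifford theory, both restrictions are sums of $\Lambda/\Lambda_0$-conjugates of one simple module. Since $\Lambda/\Lambda_0$ preserves $P\cap\overline A$, we get
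$$d(\pi^I)/\dim\pi^I=d(L)/\dim L.\tag{2.3}$$

### 2.4. Reduction to connected centre

**Lemma 2.1.** *It suffices to prove Theorem 1.2 for groups with connected centre.*

*Proof.* Let $\overline G_{sc}$ be the pullback of $\overline G$ to the simply connected cover of the derived group. Its image in $\overline G$ is normal, and together with $Z(\overline G)$ it generates a subgroup of finite index. So an irreducible $\pi$ restricts to a finite sum of irreducibles permuted transitively by $\overline T$. Hence $\pi$ is generic if and only if any one of them is. If $\pi$ is unramified, one of them is unramified, with the same numbers $\chi_\alpha$.

Let $G'$ have cocharacter lattice $Y^{sc}\oplus\bigoplus_i\mathbf Z\omega_i$, with $\langle\omega_i,\alpha_j\rangle=\delta_{ij}$ for the simple roots $\alpha_j$. Its centre is connected. Extend $Q$ by
$$Q(\omega_i)=B_Q(\omega_i,\omega_j)=0,\qquad B_Q(\omega_i,\alpha_j^\vee)=\delta_{ij}Q(\alpha_j^\vee).$$
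This form is Weyl-invariant, so it defines a cover $\overline G'\supset\overline G_{sc}$.

An irreducible unramified representation of $\overline G_{sc}$ occurs in some irreducible representation $\pi'$ of $\overline G'$. The abelian group $K'/K_{sc}$ has an eigenvector in $\pi'^{K_{sc}}$. After a twist by a character of $G'/G_{sc}$, the representation $\pi'$ is therefore unramified. Now apply the first paragraph to both $G$ and $G'$. ∎

## 3. Whittaker space and the permutation representation

In this section $G$ has connected centre. All non-degenerate characters are then conjugate, and we write $\mathrm{Wh}(\pi)$ for the Whittaker space.

The map $Y\to P$ is onto. Pairing with lifts of the fundamental coweights shows that $Y_{Q,n}\cap Y^{sc}=\Lambda_0$. So the stabilizer of $x\in Y$ in $\widetilde W$ is $\widetilde W_x$. We also write $A$ for its preimage in $Y\otimes\mathbf R$.

### 3.1. Parahoric sign characters

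Statements of the following kind appear in [GGK, BP, KOW] under various hypotheses. We include a proof of the form we need. Its first step is the argument used for linear groups in [BM, Re1].

**Proposition 3.1.** *Let $\pi$ be irreducible and genuine with $\pi^I\ne0$. Then*
$$\dim\mathrm{Wh}(\pi)=\sum_{x\in\Omega\backslash(Y\cap\overline A)}\dim\operatorname{Hom}_{\mathcal H_x}(\varepsilon,\pi^I).$$

*Proof.* **Step 1.** Choose $\psi$ of conductor $\varpi O$ on each simple root subgroup. It defines a character of the pro-$p$ radical $I^+$ of $I$, inflated from $U(\kappa)$. Consider the natural map of exact functors
$$\pi^{(I^+,\psi)}\to\pi_{U,\psi}.$$
A vector in $I(\chi)^{(I^+,\psi)}$ is supported on $\overline Bw_GU(O)$, where $w_G$ is the longest Weyl element. Its value at $w_G$ is an arbitrary element of $i(\chi)$, and its Jacquet integral is a nonzero constant times that value. So the map is bijective for $I(\chi)$.

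Our $\pi$ is a subrepresentation of one unramified principal series and a quotient of another. Hence the map is bijective for $\pi$. Thus $\dim\mathrm{Wh}(\pi)$ counts the generic constituents of the $G(\kappa)$-module $\pi^{K^+}$, where $K^+$ is the pro-$p$ radical of $K$.

**Step 2.** For $x\in Y$, let $g_x\in\overline T$ translate the apartment by $x$. If $v$ is fixed by $T(O)$, then $T(O)$ acts on $g_x^{-1}v$ by the character
$$\theta_x(z(u))=(\varpi,u)_n^{\pm B_Q(x,z)},\qquad z\in Y,\ u\in O^\times.$$
The map $x\mapsto\theta_x$ is $W$-equivariant and injective on $\mathscr X_{Q,n}$, and
$$I(\chi)^{K^+}=\bigoplus_{x\in\mathscr X_{Q,n}}\operatorname{Ind}_{B(\kappa)}^{G(\kappa)}\theta_x .$$
Each summand has a unique generic constituent $\mathrm{St}_x$, which occurs in it once. Therefore $\dim\mathrm{Wh}(\pi)$ is the sum of the multiplicities $[\pi^{K^+}:\mathrm{St}_x]$ over $W\backslash\mathscr X_{Q,n}=\Omega\backslash(Y\cap\overline A)$.

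**Step 3.** Let $C$ be an alcove for the hyperplanes $\alpha=k$, $k\in\mathbf Z$. Lift its Iwahori subgroup $I_C$ using the given lift of $T(O)$ and the unique lift of the pro-$p$ radical. Let $p_C$ be the idempotent of $I_C$, and let $C_0\subset A$ be the alcove of $I$.

If $C'$ lies on a minimal gallery from $C$ to $C''$, then $I_{C'}=(I_{C'}\cap I_C)(I_{C'}\cap I_{C''})$. So
$$p_Cp_{C'}p_{C''}=p_Cp_{C''}.\tag{3.1}$$

Suppose $C$ and $C'$ are adjacent along $\alpha=k$, and choose $y\in Y$ with $\langle y,\alpha\rangle=k$. The group $\mathrm{SL}_2(\kappa)$ of this wall is obtained from that of the wall $\alpha=0$ by conjugation by $g_y$. Its torus acts on $I_C$-fixed vectors by $\theta_y\circ\alpha^\vee$, which is trivial exactly when $n_\alpha\mid k$. If $n_\alpha\nmid k$, the terms from the big Bruhat cell sum to zero, and
$$p_Cp_{C'}p_C=q^{-1}p_C.\tag{3.2}$$

Let $C,C'$ lie in the same alcove of $W^a$. By (3.1), (3.2) and induction along a gallery from $C$ to $C'$, equation (3.1) holds up to a power of $q$ for **every** $C''$. The same is true with the order of the factors reversed.

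Hence, for $C\subset A$, the map $p_C:\pi^I\to\pi^{I_C}$ is bijective. It identifies $\mathcal H$ with the Hecke algebra of $I_C$. A lift $\dot w$ of $w\in W^a$ normalizes the lifted $T(O)$, so
$$p_{C_0}(p_C\dot wp_C)p_{C_0}=p_{C_0}p_Cp_{wC}p_{wC_0}\dot w\in\mathbf C^\times p_{C_0}\dot wp_{C_0}.$$
Thus $T_w$ corresponds to a multiple of $p_C\dot wp_C$.

**Step 4.** Let $x\in Y\cap\overline A$, and choose $C\subset A$ with $x\in\overline C$. Conjugation by $g_x$ identifies $\pi^{I_C}$ with the $\theta_x$-eigenspace of a Borel subgroup in $\pi^{K^+}$. The stabilizer of $\theta_x$ is $W_x$. So Step 3 identifies $\mathcal H_x$ with the finite Hecke algebra of $\operatorname{Ind}\theta_x$. The constituent $\mathrm{St}_x$ corresponds to a character of $\mathcal H_x$, which is independent of $C$.

Let $w$ be a simple reflection of $\widetilde W_x$, and choose $C$ with a panel on its wall. The quadratic relation shows that $T_w$ corresponds to the usual Hecke operator of the group $\mathrm{SL}_2(\kappa)$ of that panel. If $T_w$ acted by $q$, then $\mathrm{St}_x$ would occur in a representation induced from a character, trivial on this $\mathrm{SL}_2(\kappa)$, of a parabolic subgroup. Such a representation is not generic. So the character of $\mathcal H_x$ is $\varepsilon$, and $[\pi^{K^+}:\mathrm{St}_x]=\dim\operatorname{Hom}_{\mathcal H_x}(\varepsilon,\pi^I)$. ∎

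### 3.2. A formula for $\dim\mathrm{Wh}(\pi)$

For compact $t\in\mathsf T$ put
$$\mathscr X_t=\{t'\in\operatorname{Hom}(P,\mathbf C^\times):\ t'|_{\Lambda_0}=t|_{\Lambda_0}\}.$$
This set has $[P:\Lambda_0]$ elements. Let $\sigma_t$ be the permutation representation of $W_t$ on it.

**Theorem 3.2.** *Let $\pi$ be associated with $L=L(s,e,\rho)$. Then*
$$\dim\mathrm{Wh}(\pi)=\frac{|\mathscr X_{Q,n}|}{[P:\Lambda_0]}\cdot\frac{\dim\pi^I}{\dim L}\cdot d(L).$$
*If the orbit of $e$ is open, as it is for $\pi=\pi^{un}_\chi$, then*
$$d(L)=\big\langle\varepsilon\otimes H^*(\mathcal B_e^t)^\rho,\ \sigma_t\big\rangle_{W_t}.$$

*Proof.* As a $W^a$-module, $\mathbf C[P]=\bigoplus_{x\in P\cap\overline A}\operatorname{ind}_{\widetilde W_x}^{W^a}1$. By (S2) and Frobenius reciprocity,
$$d(M(s,e,\rho))=\dim\operatorname{Hom}_{\Lambda_0\rtimes W_t}\big(\varepsilon\otimes\mathbf C[P],\ t\otimes H^*(\mathcal B^t_e)^\rho\big).$$
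The largest quotient of $\mathbf C[P]$ on which $\Lambda_0$ acts by $t$ is the space of functions on $\mathscr X_t$. With (S1), this gives the second formula.

The group $\Omega$ acts freely on $Y\cap\overline A$. The fibres of the surjection $Y\cap\overline A\to P\cap\overline A$ are cosets of $Y^W$. Moreover $Y^W\cap Y_{Q,n}$ has finite index in both $\Omega$ and $Y^W$. So Proposition 3.1 gives $\dim\mathrm{Wh}(\pi)=c\,d(\pi^I)$, with $c$ independent of $\pi$.

For a unitary principal series in general position this reads $|\mathscr X_{Q,n}|=c\,[P:\Lambda_0]$. Now apply (2.3). ∎

## 4. Sign characters in Springer representations

### 4.1. The orbits $\mathcal O_x$

For $x\in V$, the truncated induction $j_{W_x}^W\varepsilon$ is the Springer representation of a nilpotent orbit $\mathcal O_x$ with trivial local system [Lu1, §6]. The Springer fibres over $\mathcal O_x$ have dimension $|\Psi_x^+|$. Write $\mathcal B_e$ for the Springer fibre in $\mathsf G$, and $A(e)$ for the component group of the centralizer of $e$.

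**Proposition 4.1.** *(i) If $x\in\overline A$ and $M(s,e,\rho)$ contains the character $\varepsilon$ of $\mathcal H_x$, then $e\in\overline{\mathcal O_x}$.*

*(ii) For $x\in V$, the following are equivalent:*

- *(a) the character $\varepsilon$ of $W_x$ occurs in $H^*(\mathcal B_e)$;*
- *(b) $e\in\overline{\mathcal O_x}$;*
- *(c) the character $\varepsilon$ of $W_x$ occurs in $H^*(\mathcal B_e)^{A(e)}$.*

*They imply $|\Psi_x^+|\le\dim\mathcal B_e$.*

*Proof.* Lusztig's bijection between nilpotent orbits and two-sided cells has the following three properties.

- If the Kazhdan–Lusztig basis element of $w$ acts nontrivially on a simple module with nilpotent parameter $e'$, then the cell of $e'$ is $\le_{LR}w$ [Lu1, §4].
- The cell of the longest element of $\widetilde W_x$ corresponds to $\mathcal O_x$ [Lu1, Theorem 6.7].
- The order $\le_{LR}$ corresponds to the closure order [Be, Theorem 4].

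After our twist, the basis element of the longest element of $\widetilde W_x$ is a multiple of the idempotent of $\varepsilon$. Together with (S1), this proves (i).

For (a)⇒(b), move $x$ into $\overline A$ and apply (i) and (S2) with $s=q^{h/2}$. For (b)⇒(c), the multiplicity space of $j_{W_x}^W\varepsilon$ in $H^*(\mathcal B_e)$ is the stalk at $e$ of the intersection complex of $\overline{\mathcal O_x}$ [BoM]. Its lowest degree contains the constants, which are $A(e)$-invariant. The implication (c)⇒(a) is clear, and (b) gives the inequality. ∎

Part (ii) depends only on the root system. It therefore applies to any connected reductive subgroup containing $\mathsf T$, with $\Psi_x$ replaced by its intersection with the roots of that subgroup.

Let $\mathsf L\supset\mathsf T$ be a Levi subgroup whose Lie algebra contains $e$. The induction theorem [Lu2] says that, forgetting the grading,
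$$H^*(\mathcal B_e)\cong\operatorname{Ind}_{W_{\mathsf L}}^WH^*(\mathcal B_e^{\mathsf L}).\tag{4.1}$$
The group $W_x\cap W_{\mathsf L}$ is the Weyl group of $\Psi_x\cap\Psi_{\mathsf L}$. So Mackey's formula gives
$$e\in\overline{\mathcal O_x}\iff e\in\overline{\mathcal O^{\mathsf L}_{wx}}\ \text{ for some }w\in W.\tag{4.2}$$

Put $\Psi^0=\{\beta:\langle\nu_e,\beta\rangle=0\}$. An even $e$ is the Richardson element attached to $\Psi^0$. Hence, for even $e$,
$$\varepsilon\text{ of }W(\Psi^0)\text{ occurs in }H^*(\mathcal B_e),\qquad \dim\mathcal B_e=|\Psi^{0,+}|.\tag{4.3}$$

### 4.2. Two lemmas

We say that $e$ is resonant in $\mathsf L$ if the root in the definition of resonance can be taken in $\Psi_{\mathsf L}$.

**Lemma 4.2.** *Let $e$ lie in the Lie algebra of a Levi subgroup $\mathsf L$. If $e$ is not resonant in $\mathsf L$, then it is not resonant in $\mathsf G$.*

*Proof.* Shrinking $\mathsf L$, we may assume that $e$ is distinguished in it, hence even in it. Let $\mathsf G'$ be the subgroup with roots $\Psi'=\{\beta:\langle\nu_e,\beta\rangle\in\mathbf Z\}$. Then $\mathsf L$ is a Levi subgroup of $\mathsf G'$, and $e$ is even in $\mathsf G'$. Put $x=\iota\nu_e$. By (2.1),
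$$\Psi_x\cap\Psi'=\{\beta:\langle\nu_e,\alpha^\vee\rangle\in\mathbf Z\}\supset\Psi^0 .$$
By hypothesis $\Psi_x\cap\Psi_{\mathsf L}=\Psi^0\cap\Psi_{\mathsf L}$. So $e\in\overline{\mathcal O_x^{\mathsf L}}$ by (4.3), and $e\in\overline{\mathcal O_x^{\mathsf G'}}$ by (4.2). Proposition 4.1 and (4.3) now give $|\Psi_x\cap\Psi'|\le|\Psi^0|$. The displayed inclusion is therefore an equality. ∎

The next argument is familiar from the theory of support varieties [NPV].

**Lemma 4.3.** *For $x\in P$,*
$$|\Psi_x^+|\ \ge\ N:=\#\{\alpha\in\Phi^+:n_\alpha\mid\operatorname{ht}\alpha\}.$$

*Proof.* Assume $\Phi$ irreducible. Adding an element of $mP$, we may take $x$ strictly dominant. The product
$$\prod_{\alpha>0}\frac{1-z^{Q_0(\alpha^\vee)\langle x,\alpha\rangle}}{1-z^{Q_0(\alpha^\vee)\operatorname{ht}\alpha}}$$
is a specialization of a Weyl character of the root system $\Phi^\vee$, up to a power of $z$. So it is a polynomial. At a primitive $m$-th root of unity, the numerator vanishes to order $|\Psi_x^+|$ and the denominator to order $N$. ∎

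In Case I we have $N=N(m)=\sum_i\lfloor m_i/m\rfloor$, where the $m_i$ are the exponents of $W$. This function of $m$ is non-increasing.

### 4.3. Vanishing for resonant orbits

**Proposition 4.4.** *If $x\in P$ and $e\in\overline{\mathcal O_x}$, then $e$ is not resonant.*

*Proof.* By (4.2) and Lemma 4.2, we may assume that $\mathsf G$ is simple and $e$ is distinguished. Suppose that $e$ is resonant.

If $e$ is regular, then $\nu_e$ is the height function of $\Psi$, and resonance gives $N\ge1$. Since $\dim\mathcal B_e=0$, this contradicts Proposition 4.1 and Lemma 4.3. This covers type $A$.

Let $\Psi$ be of type $B$, $C$ or $D$. The partition of $e$ has distinct parts, the largest being $2j+1$, $2j$ or $2j+1$ respectively. The coordinates of $\nu_e$ from this part define a Levi subsystem of type $B_j$, $C_j$ or $D_{j+1}$, on whose simple roots $\nu_e$ equals $1$. These coordinates include the two largest ones. By (2.2), the regular nilpotent element $e'$ of this Levi subgroup is resonant in it.

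Now $e'$ lies in the $2$-eigenspace of $\operatorname{ad}h$, in which the orbit of $e$ is dense. So $e'\in\overline{\mathcal O_x}$. By (4.2), this contradicts the regular case.

In the exceptional types put $b=\dim\mathcal B_e$. It suffices to show that $b<N$. Table 1 lists the non-regular distinguished orbits. The numbers $b$ and $a=a(e)$ are read from the weighted Dynkin diagrams [Ca, §13.1].

**Table 1.** The triples $(b,a,N(a))$.

| Type | Orbits |
|---|---|
| $G_2$ | $a_1$: (1,2,2) |
| $F_4$ | $a_1$: (1,7,2); $a_2$: (2,5,4); $a_3$: (4,3,6) |
| $E_6$ | $a_1$: (1,8,2); $a_3$: (3,5,5) |
| $E_7$ | $a_1$: (1,13,2); $a_2$: (2,11,3); $a_3$: (3,9,4); $a_4$: (5,7,6); $a_5$: (7,5,10) |
| $E_8$ | $a_1$: (1,23,2); $a_2$: (2,19,3); $a_3$: (3,17,4); $a_4$: (4,14,5); $b_4$: (5,13,6); $a_5$: (6,11,8); $b_5$: (7,11,8); $a_6$: (8,9,10); $b_6$: (10,8,11); $a_7$: (16,5,20) |

In Case I, resonance means $m\le a$, so $N(m)\ge N(a)>b$.

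In Case II, the orbit $G_2(a_1)$ has $a'=1$, and $N=3$ for $m=3$. The three orbits of $F_4$ have $a'=5,4,2$. For $m/2=1,2,3,4,5$ one finds $N=16,7,4,3,2$. So $N>b$ whenever $m/\ell\le a'$. ∎

## 5. The genericity criterion

Write $\mathbf e(z)=\exp(2\pi iz)$.

**Proposition 5.1.** *Let $t\in\mathsf T$ be compact, and let $e$ be a nilpotent element fixed by $t$ which is not resonant in $\mathsf G$. Let $A_t(e)$ be its component group in $\mathsf G_t$. Then*
$$\big\langle\varepsilon\otimes H^*(\mathcal B_e^t)^{A_t(e)},\ \sigma_t\big\rangle_{W_t}\ne0.$$

*Proof.* **Step 1: removing the invariants.** Write $t'\in\mathscr X_t$ as $\mathbf e(\mu)$, with $\mu\in V^*/\mathbf Z\Phi$. Its stabilizer in $W$ is generated by the reflections for which $t'(\alpha^\vee)=1$. By (2.1), this is the Weyl group of $\Psi_{\iota\mu}\cap\Psi_t$.

The pairing is a sum, over the orbits in $\mathscr X_t$, of the multiplicity of the sign character of the stabilizer. By Proposition 4.1(ii) for $\mathsf G_t$, it suffices to prove
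$$\langle\varepsilon\otimes H^*(\mathcal B^t_e),\sigma_t\rangle_{W_t}\neq0.\tag{5.1}$$

**Step 2: passing to a Levi subgroup.** Choose the triple through $e$ in the Lie algebra of $\mathsf G_t$. Let $\mathsf S$ be a maximal torus of its centralizer in $\mathsf G_t$, and put $\mathsf M=Z_{\mathsf G}(\mathsf S)$. After conjugation we may assume that $\mathsf S\subset\mathsf T$ and $h\in\operatorname{Lie}\mathsf T$. Then $e$ is distinguished in $\mathsf M_t$, and $\mathsf M_t$ has the same semisimple rank as $\mathsf M$.

By (4.1) and Frobenius reciprocity, (5.1) asks for $t'\in\mathscr X_t$ such that $H^*(\mathcal B_e^{\mathsf M_t})$ contains the sign character of the stabilizer of $t'$ in $W_{\mathsf M}$. This stabilizer depends only on the values $t'(\alpha^\vee)$ for $\beta\in\Psi_{\mathsf M}$. Any such values compatible with $t$ extend to an element of $\mathscr X_t$: complete a basis of $\Psi_{\mathsf M}$ to a basis of $\Psi$, choose $n_\alpha$-th roots at the new simple roots, and extend from $Y^{sc}$ to $P$.

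We may therefore assume that $\mathsf G$ is simple, $\Psi_t$ has full rank, and $e$ is distinguished in $\mathsf G_t$. Let $W_0$ be the stabilizer of $\nu=\nu_e$ in $W_t$. By (4.3), it suffices to embed $\operatorname{Ind}_{W_0}^{W_t}1$ in $\sigma_t$. Put $x=\iota\nu$.

**Step 3: the non-simply-laced case.** We first check that $e$ is even in $\mathsf G$. In types $B$ and $C$, all parts of its partition have the same parity. In types $F_4$ and $G_2$, the centralizer $\mathfrak c$ of any triple is semisimple [Ca, §13.1]. As $t$ fixes no nonzero vector of $\mathfrak c$, we get $\mathfrak c=0$. So $e$ is distinguished, hence even.

By (2.1) we have $x\in P$, and non-resonance gives $\Psi_x=\Psi^0$. Hence the points $wx$, for $w\in W_t/W_0$, are distinct modulo $\Lambda_0$. The functions $t'\mapsto t'(wx)$ on $\mathscr X_t$ are then linearly independent. They span a copy of $\operatorname{Ind}_{W_0}^{W_t}1$.

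**Step 4: the simply-laced case.** Here $e$ need not be even, so $x$ need not lie in $P$. We correct the functions of Step 3 by a Gaussian.

Identify $V$ with $V^*$ so that $\alpha=\alpha^\vee$ and $(\alpha,\alpha)=2$, and put $R=\mathbf Z\Phi$. Then $x=m\nu$ and $\Lambda_0=mR$. Write $t(m\alpha)=\mathbf e((\xi,\alpha))$, and let $\Phi_t$ be the set of roots on which $\xi$ is integral. The map $\mu\mapsto\mathbf e((\mu,\cdot)/m)$ identifies $(\xi+P)/mR$ with $\mathscr X_t$.

Since $\Phi_t$ has full rank, $\xi$ is a vertex of an alcove for $R\rtimes W$. So $R/\mathbf Z\Phi_t$ is cyclic, and $\xi$ generates its dual group. As $e$ is even in $\mathsf G_t$, the element $x$ is integral on $\Phi_t$. Hence $x-k\xi\in P$ for some integer $k$. For $w\in W_t/W_0$ put
$$f_w(\mu)=\mathbf e\left(\frac{(wx,\mu)-\tfrac k2(\mu,\mu)}{m}\right),\qquad \mu\in\xi+P .$$
We have $wx-x\in R$, and so $wx-k\mu\in P$. Since $R$ is an even lattice, $f_w$ is a function on $\mathscr X_t$. The group $W_t$ permutes these functions in the natural way.

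Moreover $f_w(t')=f_1(t')\,t'(wx-x)$, and $f_1$ has no zeros. So the $f_w$ are linearly independent provided that the $wx$ are distinct modulo $mR$. If $wx-x\in mR$, then $w$ lies in $W_x$. This group is generated by the reflections with $(\nu,\alpha)\in\mathbf Z$. By non-resonance these reflections fix $\nu$, so $w\in W_0$. ∎

**Proof of Theorem 1.2.** By Lemma 2.1, assume that $G$ has connected centre. Put $L=L(s_\chi,e_\chi,1)$. By Theorem 3.2, $\pi_\chi^{un}$ is generic if and only if $d(L)\ne0$.

If $d(L)\ne0$, then $e_\chi$ is not resonant by Propositions 4.1(i) and 4.4. Conversely, $Z(s_\chi,e_\chi)$ acts on $H^*(\mathcal B^t_{e_\chi})$ through $A_t(e_\chi)$. So if $e_\chi$ is not resonant, Proposition 5.1 and Theorem 3.2 give $d(L)\neq0$. ∎

The first half of this proof does not use sphericity, so we also obtain the following.

**Corollary 5.2.** *Suppose that $G$ has connected centre. If a generic Iwahori-spherical representation is associated with $L(s,e,\rho)$, then $e$ is not resonant.*

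## 6. On Ginzburg's conjecture

### 6.1. A reformulation

A *chain* of $s\in\mathsf T$ is a basis $\Sigma$ of an irreducible Levi subsystem of $\Psi$ such that $\beta(s)=q$ for all $\beta\in\Sigma$. The chain is *resonant* if the regular nilpotent element of its Levi subgroup is resonant there. In Case I, this means that its Coxeter number exceeds $m$.

**Lemma 6.1.** *The following are equivalent.*

- *(a) $\pi_\chi^{un}$ embeds in a representation induced from a non-generic theta representation.*
- *(b) $\pi_\chi^{un}$ is a subquotient of such a representation.*
- *(c) $s_\chi$ has a resonant chain.*

*Proof.* Clearly (a) implies (b). In (b), the character defining the theta representation is $W$-conjugate to $\chi$. Theorem 1.2 for the Levi subgroup then gives (c).

Assume (c). Let $\vartheta_z$ denote the Bernstein elements. For a set $J$ of simple roots and an $\mathcal H^a$-module $M$, put
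$$M[J]=\{v\in M:\ T_\beta v=\vartheta_\beta v=qv\text{ for all }\beta\in J\}.$$

The algebra $\mathcal H^e$ is the Iwahori–Hecke algebra of a split adjoint $p$-adic group. Its generic module with parameter $s_\chi^{-1}$ is a subquotient of a module induced from a twisted Steinberg module of the Levi subgroup of the chain. The generalized injectivity theorem [Sol] says that a generic subquotient of a standard representation is a subrepresentation. By its contragredient form, our generic module is a quotient of the induced module for a suitable parabolic subgroup.

Apply the involution $T_\beta\mapsto-qT_\beta^{-1}$, $\vartheta_z\mapsto\vartheta_{-z}$, which exchanges generic and spherical modules [BM, Re1]. We find that $L=L(s_\chi,e_\chi,1)$ is generated over the finite Hecke algebra by a vector in $L[J]$, for some $J$ conjugate to the chain. Every $\mathcal H^a$-constituent $M$ of $L$ thus has $M[J]\ne0$. Hence $(\pi_\chi^{un})^I[J]\neq0$.

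By the Bernstein relations, this space is stable under all $\vartheta_z$ with $z\in Y_{Q,n}$. A common eigenvector spans the Iwahori-fixed line of a non-generic theta representation inside the Jacquet module. By second adjointness, $\pi_\chi^{un}$ is a quotient of a representation induced from it.

Condition (c) is preserved by taking contragredients. Applying the above to the contragredient gives (a). ∎

Call $s$ *bad* if its open orbit is resonant but $s$ has no resonant chain. By Theorem 1.2 and Lemma 6.1, Conjecture 1.1 fails exactly when a bad $s$ exists. For $m=1$ there is none, since any root with $\beta(s)=q$ is a resonant chain.

Call $s$ *discrete* if $s=tq^{h/2}$, where $\Psi_t$ has full rank and $e$ is distinguished in $\mathsf G_t$. In this case $\beta(s)=q$ means that $\beta\in\Psi_t$ and $\langle\nu_e,\beta\rangle=1$.

**Lemma 6.2.** *A bad parameter exists if and only if some Levi subsystem of $\Psi$ has a bad discrete parameter.*

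*Proof.* Write a bad $s$ as $s_0q^{h/2}$, with $s_0$ centralizing the triple. Let $\mathsf M$ be the centralizer of a maximal torus in the common centralizer of $s_0$ and the triple. Then $s$ is discrete in $\mathsf M$ modulo the centre. It is bad there by Lemma 4.2.

Conversely, multiply a bad parameter of $\mathsf M$ by a general element of $Z(\mathsf M)^\circ$. Then no root outside $\mathsf M$ takes the value $q$, and the parameter is bad for $\mathsf G$. ∎

To prove Theorem 1.3, it remains to examine the discrete parameters. Those with $e$ regular in $\mathsf G$ are never bad. This settles type $A$.

### 6.2. Classical types

In the standard representation, $t$ has eigenvalues $\pm1$. The element $e$ is given by a partition with distinct parts on each eigenspace. We use (2.2) throughout.

**$\Psi=C_r$.** Let $2j$ be the largest part. It gives a chain of type $C_j$. In Case I we have $a=2j-1$, so $s$ is not bad.

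In Case II we have $a'=2j-2$, unless $2j$ occurs in both partitions, in which case $a'=2j-1$. The chain is resonant when $m/2\le2j-2$. So a bad $s$ requires $m=4j-2$ and $2j\le r$. Conversely, the pair of partitions $(2j),(2j)$ in $C_{2j}$ is bad for this $m$.

**$\Psi=D_r$.** Let $2j+1$ be the largest part. It gives a chain of type $D_{j+1}$, or $A_1$ if $j=1$, with Coxeter number $2j$. We have $a=2j-1$, unless $2j+1$ occurs in both partitions, in which case $a=2j$.

So a bad $s$ requires $m=2j$ and $2j+2\le r$. Conversely, the pair $(2j+1,1),(2j+1,1)$ in $D_{2j+2}$ is bad for this $m$.

**$\Psi=B_r$.** If $e$ is not regular, then $a\le2r-3$ and $a'\le r-1$. So a bad $s$ requires $m\le2r-3$ in Case I, and $m\le2r-2$ in Case II.

Conversely, for $2\le l\le r$, take $e$ regular in $\Psi_t=D_l\subset B_l$. Then $a=2l-3$ and $a'=l-1$. The subsystems $D_i$ with $i\ge3$ are not Levi subsystems of $B_l$. So the largest chain is $A_{l-1}$, which is resonant only for $m<l$.

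This parameter is therefore bad for odd $m$ with $l\le m\le2l-3$, and for even $m$ with $l\le m\le 2l-2$. These ranges cover every $m>1$ allowed above.

Since $\Psi\cong\Phi^\vee$ for odd $m$ and $\Psi\cong\Phi$ for even $m$, we obtain the classical rows of Theorem 1.3.

### 6.3. Exceptional types

Discrete parameters are listed in [Som]. We name one by the orbit of $e$ in $\mathsf G_t$.

A chain of $tq^{h/2}$ is also a chain of $q^{h/2}$. So a parameter with $t$ central needs to be considered only if its orbit admits no non-central $t$. Apart from the regular orbits, this leaves $E_r(a_1)$ for $r=6,7,8$ and $E_r(a_2)$ for $r=7,8$.

Table 2 gives, for each remaining parameter, the number $a=a(e)$ and the Coxeter number $c$ of one of its chains. In Case I, the parameter can be bad only if $c\le m\le a$.

**Table 2.** The pairs $(c,a)$.

| $\Psi$ | Parameters |
|---|---|
| $G_2$ | $A_2$: **(2,2)**; $A_1+\tilde A_1$: (2,2) |
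| $F_4$ | $B_4$: **(6,7)**; $C_3+A_1$: (6,5); all others have $a=3$ |
| $E_6$ | $E_6(a_1)$: **(8,8)**; $A_5+A_1$: (6,5); $3A_2$: **(3,3)** |
| $E_7$ | $E_7(a_1)$: **(12,13)**; $E_7(a_2)$: (12,11); $D_6+A_1$: (10,9); $D_6(a_1)+A_1$: (8,7); $D_6(a_2)+A_1$, $A_5+A_2$: (6,5); $A_7$: **(7,8)**; $2A_3+A_1$: **(4,4)** |
| $E_8$ | $E_8(a_1)$: **(18,23)**; $E_8(a_2)$: (18,19); $E_7+A_1$: (18,17); $D_8$: **(12,14)**; $E_7(a_1)+A_1$: (12,13); $D_8(a_1)$, $E_7(a_2)+A_1$, $E_6+A_2$: (12,11); $D_8(a_2)$, $E_7(a_3)+A_1$: (10,9); $A_8$: **(8,9)**; $D_8(a_3)$, $E_6(a_1)+A_2$: (8,8); $A_7+A_1$: (7,8); $D_5+A_3$, $E_7(a_4)+A_1$: (8,7); $2A_4$: **(5,5)**; all others have $a=5$ |

The chains are found as follows. We number the simple roots $\beta_i$ as in Bourbaki.

- If $e$ is regular in $\mathsf G_t$, the chains are the connected subdiagrams of $\Psi_t$ that generate Levi subsystems of $\Psi$. In type $E$, this excludes only $A_7\subset E_7$ and $A_8,D_8\subset E_8$.
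- A factor $D_l(a_j)$ contains a chain $D_{l-j}$, as in §6.2.
- For $E_r(a_1)$, take $\beta_4+\beta_5$ and the $\beta_i$ with $i\ne4,5$. This chain has type $D_5$, $E_6$ or $E_7$.
- For $E_r(a_2)$, take $\beta_1,\ \beta_2,\ \beta_3+\beta_4,\ \beta_4+\beta_5,\ \beta_5+\beta_6$ and the $\beta_i$ with $i\ge7$. This chain has type $E_{r-1}$.
- The factors $E_7(a_3)$ and $E_7(a_4)$ inherit the chains of $D_6+A_1$ and $D_6(a_1)+A_1$.

For the bold entries, $c$ is the largest Coxeter number of any chain. This follows from the first item when $e$ is regular in $\mathsf G_t$. For $E_r(a_1)$, it holds because $c$ is the largest Coxeter number of a proper Levi subsystem. So the bold parameters are bad exactly for $c\le m\le a$.

The classical Levi subsystems contribute $m=3$ in $F_4$, $m=2$ in $E_6$, and $m=2,4$ in $E_7$ and $E_8$. Add these values to the bold intervals, and use the inclusions $E_6\subset E_7\subset E_8$. This gives the Case I values in Theorem 1.3. The other entries of the table allow no further value $m>1$.

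In Case II for $G_2$, the orbit $G_2(a_1)$ has $a'=1$, so only $m=3$ is possible. For $m=3$ the parameter $A_2$ is bad, since its chains are single long roots.

In Case II for $F_4$, the proper Levi subsystems contribute $m=2,4$. The parameters over $F_4(a_3)$ have $a'=2$ and add nothing. The parameter $C_3+A_1$ has $a'=4$, as does its chain $C_3$, so it is not bad. The parameter $B_4$ has $a'=5$, and it has a resonant chain exactly when $m/2\le3$. So it is bad for $m=8,10$.

This completes the proof of Theorem 1.3. ∎

## 7. Two remarks

We check two counterexamples directly from Theorem 3.2. In both, $e$ is regular in $\mathsf G_t$. Genericity then means that $W_t$ has a free orbit on $\mathscr X_t$.

### 7.1. Triple cover of $\mathrm{Sp}_6$

Take $\chi_{\alpha_1}=\chi_{\alpha_2}=q^{-1}$ and $\chi_{\alpha_3}=-1$, where $\alpha_3$ is long. Then $\Psi_t=D_3\subset B_3$.

The image of $t'\in\mathscr X_t$ in the torus of $\mathrm{SO}_7$ has three coordinates in $-\mu_3$. Two of them are equal or inverse to each other, so a reflection fixes $t'$. Hence $\pi_\chi^{un}$ is not generic. The only chains have type $A_1$ or $A_2$, and for $n=3$ the corresponding theta representations are generic.

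This parameter is not real. The classical step in the proof of Proposition 4.4 shows that Conjecture 1.1 does hold for real parameters of classical groups. In type $E_r$, the parameter $E_r(a_1)$ shows that it can fail even for real parameters.

### 7.2. Triple cover of $G_2$

Take $\Psi_t=A_2$, so that $W_t\cong S_3$. For $n=3$ the set $\mathscr X_t$ has three elements, so it has no free orbit, and $\pi_\chi^{un}$ is not generic. The only chains are single roots with $n_\alpha=3$, whose theta representations are generic.

In [Gi] the conjecture is stated to hold for $G_2$ when $n\ne2$. Our result agrees with this for $n\neq3$, and for real parameters when $n=3$. The example shows that, for $n=3$, Conjecture 1.1 does not extend to parameters whose compact part has order three.
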